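\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\A{{\mathcal A}}
\newcommand\inv{^{-1}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Asymptotic dimension $n$ and acyclic $n$-complexes]{Spaces of asymptotic dimension $n$ and acyclic $n$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51F30; 20F69, 20F65, 57Q12}

\begin{document}

\begin{abstract}
We prove that a geodesic metric space $X$ of asymptotic dimension at most $n$ is quasi-isometric to a uniformly acyclic complex of dimension at most $n$, provided that $X$ is uniformly $(n-1)$-acyclic and $H_n(X)$ is uniformly generated. The case $n=1$ is a theorem of Fujiwara and Whyte. The complex has bounded valence if $X$ does, and it is uniformly contractible if $X$ is uniformly simply connected and $n\neq 2$. It follows that groups of type $F_{n+1}$ and asymptotic dimension at most $n$ are of type $F_\infty$.
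\end{abstract}

\maketitle

\section*{Introduction}

Fujiwara and Whyte \cite{FW} proved that if the first homology of a geodesic space is generated by loops of bounded length, and its asymptotic dimension is one, then the space is quasi-isometric to a tree. A tree is the same thing as a uniformly acyclic $1$-complex. We show that, read in this way, their theorem holds in every dimension. We begin with the terminology.

A metric space $X$ has {\it asymptotic dimension} at most $n$, written $\asdim X\le n$, if for every $L$ it can be covered by sets of uniformly bounded diameter so that no $L$-ball meets more than $n+1$ of them \cite{Gr}. This is a quasi-isometry invariant.

We call $X$ {\it uniformly $k$-acyclic} if for every $t$ there is $t'\ge t$ such that the map
$$\widetilde H_i(B(x,t);\Z)\to \widetilde H_i(B(x,t');\Z)$$
is zero for all $x\in X$ and all $i\le k$. If this holds for all $i$, then $X$ is {\it uniformly acyclic}. Using homotopy groups instead, one defines {\it uniformly $k$-connected} and {\it uniformly simply connected} spaces. If the inclusion of balls can be taken null-homotopic, $X$ is {\it uniformly contractible}. Every geodesic space is uniformly $0$-acyclic.

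For a ring $R$, we call $H_n(X;R)$ {\it uniformly generated} if for some $L$ it is generated by cycles whose supports have diameter at most $L$. A {\it complex} will mean a connected, finite dimensional simplicial complex with its standard path metric. It has {\it bounded valence} if there is a bound on the number of edges at a vertex.

\begin{theorem}\label{main}
Let $n\ge1$, and let $R$ be $\Z$, $\Q$ or $\F_p$. Let $X$ be a uniformly $(n-1)$-acyclic geodesic metric space such that $H_n(X;R)$ is uniformly generated. If $\asdim X\le n$, then $X$ is quasi-isometric to a uniformly acyclic complex $Y$ of dimension at most $n$. Moreover, $Y$ can be chosen so that both of the following hold.
\begin{enumerate}
\item If $X$ is a complex of bounded valence, then so is $Y$.
\item If $X$ is uniformly simply connected and $n\ne2$, then $Y$ is uniformly contractible.
\end{enumerate}
\end{theorem}

\noindent
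{\bf Remark}: For $n=1$ and $R=\Z$ this gives the main theorem of \cite{FW}. No group action is assumed, and except in (1) the space need not be proper. The two homological hypotheses are necessary up to quasi-isometry, since $Y$ satisfies them. Examples \ref{DL} and \ref{fingers} show that neither can be omitted.

\medskip
In dimension one, Cencelj, Dydak, Vavpeti\v c and Virk \cite{CDVV} reproved the theorem of \cite{FW} by factoring maps between Rips complexes through graphs, and Margolis \cite{Mar} identified unbounded quasi-trees with the quasi-geodesic spaces of coarse cohomological dimension one. In higher dimensions the closest results we know are cohomological. Dranishnikov \cite{D2} showed that ${\rm cd}\,G\le\asdim G$ for groups of type $FP$. Margolis \cite[Prop.~9.12]{Mar} extended this to the coarse cohomological dimension of proper, coarsely homogeneous spaces of coarse finite type. Both results assume that a resolution of finite length exists, and neither produces a complex. For hyperbolic spaces of finite asymptotic dimension, Petyt \cite{Pet} constructed quasi-isometries to finite dimensional CAT(0) cube complexes.

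Our construction is a controlled version of those of Eilenberg--Ganea \cite{EG} and Wall \cite{Wa}. Most of the work is in (1), which amounts to the vanishing of a coarse form of Wall's finiteness obstruction.

For groups we get the following. Torsion is allowed.

\begin{corollary}\label{groups}
Let $n\ge1$, and let $G$ be a group of type $F_n$ which is of type $FP_{n+1}$ over $\Z$, $\Q$ or some $\F_p$. If $\asdim G\le n$, then $G$ is of type $F_\infty$. It is quasi-isometric to a uniformly acyclic complex of bounded valence and dimension at most $n$, which is uniformly contractible if $n\ne2$.
\end{corollary}

In particular this applies to groups of type $F_{n+1}$. For $n=1$ it corresponds to the fact that finitely presented groups of asymptotic dimension one are virtually free \cite{FW,Ge,JS}. The index $n+1$ is sharp for every $n$.

\begin{example}\label{DL}
For each $n\ge1$ there is a group of type $F_n$ and asymptotic dimension $n$ which is not of type $F_{n+1}$.
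\end{example}

Indeed, for large primes $q$, Bartholdi, Neuhauser and Woess \cite{BNW} give a group $A\rtimes\Z^n$, with $A$ abelian of exponent $q$, which is of type $F_n$ but not $F_{n+1}$. As $A$ is locally finite, the Hurewicz formula of \cite{DS} shows that the asymptotic dimension is $n$. For $n=1$ this is the lamplighter group, Osin's example in \cite{FW}.

Gentimis \cite{Ge} proved that one-ended finitely presented groups have asymptotic dimension at least two. This too extends to all dimensions.

\begin{corollary}\label{ends}
Let $n\ge1$. If $G$ is of type $F_{n+1}$ and $H^i(G;\Z G)=0$ for all $i\le n$, then $\asdim G\ge n+1$.
\end{corollary}

The hypothesis on asymptotic dimension in Theorem \ref{main} does not follow from the conclusion when $n\ge2$. There are finite aspherical $2$-complexes whose fundamental groups have infinite asymptotic dimension \cite{Sa}.

The exception $n=2$ in (2) parallels the one in the Eilenberg--Ganea theorem. In that case we obtain contractibility at the cost of one dimension.

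\begin{corollary}\label{two}
Let $X$ be uniformly simply connected and satisfy the hypotheses of Theorem \ref{main} with $n=2$. Then $X$ is quasi-isometric to a uniformly contractible complex of dimension at most $3$, which has bounded valence if $X$ is a complex of bounded valence.
\end{corollary}

We have not been able to decide whether the extra dimension is needed.

\begin{question}
Can the complex in Corollary \ref{two} be taken to have dimension at most $2$?
\end{question}

\section{Proofs}

In a complex $K$ we measure distances between vertices in the $1$-skeleton, and $B(v,t)$ denotes the full subcomplex on the vertices within distance $t$ of $v$. The uniform properties defined above can be tested on these subcomplexes. We write $C_i$ and $Z_i$ for the groups of integral simplicial chains and cycles of $K$. A quantity is {\it bounded} if it has a bound independent of the point, simplex or basis element involved.

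Let $V$ be a metric space, in which we allow infinite distances, and let $\Lambda$ be a commutative ring. A {\it module over $V$} is a free $\Lambda$-module with a basis, each element of which is located at a point of $V$. A homomorphism of such modules is {\it controlled} if, for some $r$, its matrix entries vanish on pairs of basis elements located more than $r$ apart.

Suppose that $V$ has {\it bounded geometry}, that is, for each $r$ the $r$-balls have bounded cardinality. A module over $V$ is {\it tame} if the number of basis elements at a point is bounded. A homomorphism of tame modules is {\it tame} if it is controlled and its matrix has only finitely many distinct entries. Tame modules and tame homomorphisms form an additive category $\A(V;\Lambda)$.

Locating each simplex at one of its vertices makes $C_i$ a module over the vertex set of $K$. It is tame if $K$ has bounded valence.

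The proof of Theorem \ref{main} has two algebraic steps, followed by a geometric realization. The first step splits off the $n$-cycles.

\begin{lemma}\label{projection}
Let $K$ be a complex satisfying the hypotheses of Theorem \ref{main}. Then there is a controlled idempotent $e:C_n\to C_n$ with image $Z_n$. If $K$ has bounded valence, then $e$ can be taken tame.
\end{lemma}

\begin{proof}
For $L\ge1$, let $Z^L\subset Z_n$ be the subgroup generated by the integral cycles of diameter at most $L$. It contains all boundaries. We claim that for large $L$,
\begin{equation}\label{hom}
{\rm Hom}(Z_n/Z^L,\Z)=0.
\end{equation}
If $R=\Z$ the quotient is zero, and if $R=\Q$ it is torsion. Suppose $R=\F_p$. Lift each generator of bounded diameter to an integral chain $z$ with the same support. Then $\partial z=py$ for a reduced $(n-1)$-cycle $y$, and $y=\partial c$ for a chain $c$ lying within bounded distance of $z$. So $z-pc$ is an integral cycle of bounded diameter which lifts the generator. Hence $Z_n=Z^L+pZ_n$ for large $L$. The quotient is therefore $p$-divisible, and \eqref{hom} follows.

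Fix such an $L$. Partition the vertices of $K$ into non-empty sets $O_i$ of bounded diameter so that each $B(v,L)$ meets at most $n+1$ of them. Let $N$ be the complex whose vertices are the indices $i$, a set of indices spanning a simplex when some $B(v,L)$ meets all the corresponding $O_i$. Then $\dim N\le n$, and sending $O_i$ to $i$ defines a simplicial map $f:K\to N$. A cycle of diameter at most $L$ is mapped into one simplex of $N$, which carries no non-zero $n$-cycle. Thus $f(Z^L)=0$. Since $C_n(N)$ is free abelian, \eqref{hom} gives
$$f(Z_n)=0.$$

Choose $x_i\in O_i$. Define a chain map $g:C_j(N)\to C_j$ for $j\le n$ by setting $g(i)=x_i$ and, inductively, letting $g(\tau)$ be a filling of $g(\partial\tau)$. Next define $s:C_j\to C_{j+1}$ for $j\le n-1$ by letting $s(\sigma)$ be a filling of the reduced cycle $\sigma-gf\sigma-s\partial\sigma$. Thus
$$\partial s+s\partial=1-gf\quad\text{in degrees at most } n-1.$$
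All the cycles being filled have dimension at most $n-1$. By induction on the degree and uniform $(n-1)$-acyclicity, we may take $g(\tau)$ within bounded distance of the points $x_i$, $i\in\tau$, and $s(\sigma)$ within bounded distance of $\sigma$. So
$$e=1-gf-s\partial:C_n\to C_n$$
is controlled. The homotopy formula gives $\partial e=0$, and $ez=z$ for $z\in Z_n$ because $fz=0$. Hence $e$ is a projection onto $Z_n$.

If $K$ has bounded valence, the balls of a given radius fall into finitely many isomorphism types. Each of them carries only finitely many cycles with coefficients below a given bound. By induction on the degree, all the fillings above can be chosen with bounded coefficients, and then $e$ is tame.
\end{proof}

The second step shows that the complement of $Z_n$ becomes free after adding a free module. In general this is an Eilenberg swindle, but the swindle destroys local finiteness. To keep the valence bounded we need the following.

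\begin{theorem}\label{free}
Let $V$ be a metric space of bounded geometry and finite asymptotic dimension, with all distances finite. Let $P$ be an idempotent endomorphism of an object $C$ of $\A(V;\Z)$. Then there are tame modules $E,F$ and tame homomorphisms $\alpha:F\to C\oplus E$ and $\beta:C\oplus E\to F$ such that
$$\beta\alpha=1_F,\qquad \alpha\beta=P\oplus1_E .$$
\end{theorem}

The $K$-theory of locally finite modules over such spaces is treated in \cite{Ba,CG,RTY}. There the ranks and the matrix entries need not be bounded. We need both bounds, so we give a proof. It combines the splitting of automorphisms over a line, as in Pedersen \cite{Ped}, with an induction over decompositions in the spirit of \cite{RTY}.

For an additive category $\A$, let $K_0(\A)$ be the Grothendieck group of its idempotent completion. We use three known results.

\begin{itemize}
\item[(a)] Finitely generated projective modules over $\Z[\Z^k]$ are stably free \cite{BHS}.
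\item[(b)] Let $\A[t,t\inv]$ have the objects of $\A$, and Laurent polynomials in morphisms of $\A$ as morphisms. The Bass--Heller--Swan map assigns a class $b(a)\in K_0(\A)$ to each automorphism $a$ in $\A[t,t\inv]$. It is additive under composition and direct sum, it is natural for additive functors, and $b(tP+1-P)=[P]$ for each idempotent $P$ in $\A$. See \cite{BHS}, and \cite{Ra} for additive categories.
\item[(c)] A metric space of bounded geometry and finite asymptotic dimension embeds coarsely in a finite product of trees \cite{D1}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{free}]
A set is {\it $r$-connected} if any two of its points are joined by a finite sequence in the set with steps at most $r$. Give $\R^m$ the sup norm. Say that $V$ has {\it depth at most $m$} if there is a map $h=(h_1,\dots,h_m):V\to\R^m$ such that for each $r$,
\begin{itemize}
\item $|h(x)-h(y)|$ is bounded over all pairs with $d(x,y)\le r$, and
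\item the $r$-connected sets $S\subset V$ with $\diam h(S)\le r$ have bounded diameter.
\end{itemize}

Our space has finite depth. To see this, embed it in a product of $m$ rooted trees by (c), and let $h_i$ be the distance from the root in the $i$-th tree. In a rooted tree, the points of an $r'$-connected set with heights in $[a,a+r]$ have a common ancestor at height $\max(0,a-r')$. Such a set has diameter at most $2(r+r')$, which gives the second condition.

We prove the following by induction on $m$.

\medskip
\noindent
$(*)$ {\it If $V$ has bounded geometry and depth at most $m$, then for every $k\ge0$ the group $K_0(\A(V;\Z[\Z^k]))$ is generated by the classes of tame modules, that is, of identity idempotents.}

\medskip
\noindent
This suffices. For if $[P]=[F_1]-[F_2]$, then $(C,P)\oplus F_2\oplus F_3\cong F_1\oplus F_3$ for some tame module $F_3$, and this isomorphism and its inverse are $\beta$ and $\alpha$.

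Let $\Lambda=\Z[\Z^k]$, and let $P:C\to C$ be an idempotent in $\A(V;\Lambda)$.

Suppose $m=0$. Then for each $r$ the $r$-connected components of $V$ have bounded cardinality. So $P$ is block diagonal, with blocks of bounded size and bounded diameter. As $P$ has finitely many distinct entries, only finitely many matrices occur as blocks. Apply (a) to each of these matrices once, use the resulting isomorphism for every block where that matrix occurs, and locate the new basis elements at a point of the block. The modules and isomorphisms obtained are tame, and $(*)$ follows.

Now let $m\ge1$. Choose $D>0$ such that the values of $h_m$ at two basis elements differ by at most $D$ whenever the corresponding entry of $P$ is non-zero. Let $V_j=h_m\inv[jD,(j+1)D)$, and write $C=\bigoplus_{j\in\Z}M_j$, where $M_j$ is the part located in $V_j$. Form the spaces
$$W=\bigsqcup_{j\ {\rm even}}(V_{j-1}\cup V_j),\qquad
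W'=\bigsqcup_{j\ {\rm even}}(V_{j-1}\cup V_j\cup V_{j+1}\cup V_{j+2}),$$
in which each piece has the metric of $V$ and distinct pieces are infinitely far apart. Both have bounded geometry. Since $h_m$ varies by at most $4D$ on each piece, $(h_1,\dots,h_{m-1})$ shows that both have depth at most $m-1$. The obvious maps from $W$ and $W'$ to $V$ are at most two-to-one and do not increase distances, so they induce additive functors between the categories of tame modules. By induction, it is enough to show that $[P]$ is a sum of classes coming from $W$ and $W'$.

Let $\Lambda'=\Lambda[t,t\inv]$. A tame matrix involves only finitely many powers of $t$, so $\A(V;\Lambda')=\A(V;\Lambda)[t,t\inv]$, and likewise for $W$ and $W'$. Extend scalars to $\Lambda'$ and put
$$u=tP+1-P,\qquad u\inv=t\inv P+1-P.$$
Both maps send $M_j$ into $M_{j-1}\oplus M_j\oplus M_{j+1}$. Let $\pi_j$ be the projection onto $M_{\ge j}=\bigoplus_{i\ge j}M_i$. The idempotent $u\pi_ju\inv$ is the identity on $M_{\ge j+1}$ and zero on $M_{\le j-2}$. Its image lies in $M_{\ge j-1}$, and the image of $1-u\pi_ju\inv$ lies in $M_{\le j}$. It therefore restricts to an idempotent $q_j$ of $M_{j-1}\oplus M_j$.

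Regard $C$ as a module over $W$, and let $q=\bigoplus_{j\ {\rm even}}q_j$. Each entry of $q$ is a sum of boundedly many products of an entry of $u$ and an entry of $u\inv$, so $q$ is an idempotent in $\A(W;\Lambda')$. Substituting $t=1$ turns $q$ into the projection $\bar q$ onto $\bigoplus_{j\ {\rm even}}M_j$. This substitution is an endomorphism of the ring $\Lambda'$, and it fixes the class of every tame module. By $(*)$ for $W$ and $k+1$, it acts as the identity on $K_0(\A(W;\Lambda'))$. Hence $[q]=[\bar q]$.

Idempotents with the same class become isomorphic after adding an identity block, and conjugate after also adding a zero block. So there are tame modules $A,B$ over $W$ and an automorphism $v$ of $\widetilde C=C\oplus A\oplus B$ in $\A(W;\Lambda')$ such that
\begin{equation}\label{conj}
v\,(q\oplus1_A\oplus0_B)\,v\inv=\bar q\oplus1_A\oplus0_B .
\end{equation}
For even $j$, let $A_j$ and $B_j$ be the parts of $A$ and $B$ over the piece $V_{j-1}\cup V_j$. Grade $\widetilde C$ by
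$$\widetilde M_j=M_j\oplus A_j,\qquad \widetilde M_{j-1}=M_{j-1}\oplus B_j\qquad(j\text{ even}).$$
Let $\tilde\pi_j$ be the projection onto $\widetilde M_{\ge j}$, and let $\tilde u=u\oplus1_A\oplus1_B$.

Fix an even $j$, and consider the blocks $\widetilde M_{i-1}\oplus\widetilde M_i$ with $i$ even. The map $\tilde u\tilde\pi_j\tilde u\inv$ is the identity on those with $i>j$, zero on those with $i<j$, and $q_j\oplus1\oplus0$ on the one with $i=j$. The automorphism $v$ preserves each block. So \eqref{conj} shows that $w=v\tilde u$, which is an automorphism in $\A(V;\Lambda')$, commutes with $\tilde\pi_j$.

As this holds for all even $j$, both $w$ and $w\inv$ preserve each summand
$$\widetilde M_j\oplus\widetilde M_{j+1}=M_j\oplus M_{j+1}\oplus A_j\oplus B_{j+2}\qquad(j\text{ even}).$$
This summand is located in $V_{j-1}\cup\dots\cup V_{j+2}$. Thus $w$ comes from an automorphism in $\A(W';\Lambda')$. By (b),
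$$[P]=b(\tilde u)=b(w)-b(v),$$
and the two terms on the right come from $K_0(\A(W';\Lambda))$ and $K_0(\A(W;\Lambda))$. This proves $(*)$.
\end{proof}

To pass from homology to homotopy we use a standard local form of the Hurewicz theorem.

\begin{lemma}\label{hurewicz}
Let $k\ge2$, and let $Y$ be a uniformly $(k-1)$-connected complex. For each $t$ there is $t'$ with the following properties. Every $k$-cycle in $B(v,t)$ is homologous in $B(v,t')$ to the image of a $k$-sphere. Every map $S^k\to B(v,t)$ which is zero on $H_k$ is null-homotopic in $B(v,t')$.
\end{lemma}

\begin{proof}
Let $M$ be $B(v,t)$ with a cone attached along its $(k-1)$-skeleton. Working one dimension at a time, extend the inclusion of $B(v,t)$ to a map $M\to B(v,t')$, where $t'$ depends only on $t$. Since $M$ is $(k-1)$-connected, $\pi_k(M)\to H_k(M)$ is an isomorphism, and both claims follow.
\end{proof}

In what follows, we attach a $k$-cell to a complex by gluing on the simplicial mapping cone of a simplicial map from a triangulated $(k-1)$-sphere, as in \cite[\S2.C]{Ha}. The result is simplicial, its new simplices have dimension at most $k$, and it is homotopy equivalent to the usual attachment relative to the original complex. So we may compute with cellular chains.

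If a family of cells is attached along maps whose images have bounded diameter, then the inclusion of the original complex is a quasi-isometry. Bounded valence is preserved if, in addition, the spheres have boundedly many simplices and each vertex lies in boundedly many of the images.

\begin{proof}[Proof of Theorem \ref{main}]
We first replace $X$ by a complex $K$. If $X$ is a complex, let $K=X$. Otherwise, for open $U\subset X$, let $K(U)$ be the $\Delta$-complex of all singular simplices in $U$ of dimension at most $n+1$ and diameter less than $1$. By the usual subdivision arguments \cite[Prop.~2.21]{Ha}, the evaluation map $K(U)\to U$ induces isomorphisms on homology in degrees at most $n$, and likewise on fundamental groups. Let $K$ be the second barycentric subdivision of $K(X)$, which is simplicial. Since $X$ is geodesic, evaluation is a quasi-isometry $K\to X$. Taking $U$ to be a ball or all of $X$, we see that $K$ inherits the hypotheses of the theorem, and that it is uniformly simply connected if $X$ is.

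Let $e$ be the idempotent of Lemma \ref{projection}.

\medskip
\noindent
{\it The case $n=1$.} Let $\gamma$ be a geodesic edge path between distinct vertices $x$ and $y$, and let $\eta$ be any edge path from $x$ to $y$. The chain $\gamma-\eta$ is a cycle, so $(1-e)\gamma=(1-e)\eta$. This chain has boundary $y-x$, so its support contains a path from $x$ to $y$. That path lies within some fixed distance $r$ of both $\gamma$ and $\eta$. It has a vertex $z$ with $|d(x,z)-d(x,y)/2|\le1$, and $z$ is then within $2r+1$ of the midpoint of $\gamma$. So $\eta$ passes within $3r+1$ of the midpoint.

Manning \cite[Th.~4.6]{Man} showed that a geodesic space is quasi-isometric to a simplicial tree if all paths joining the ends of a geodesic pass uniformly close to its midpoint. So there is a quasi-isometry from the vertices of $K$ to those of a tree. Let $Y$ be the subtree spanned by its image. Every edge of $Y$ lies on a segment of bounded length joining the images of two adjacent vertices of $K$. Hence $Y$ has bounded valence if $K$ does. Trees are uniformly contractible, so this case is complete.

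\medskip
\noindent
{\it The case $n\ge2$.} There are modules $E,F$ over the vertex set of $K$ and controlled maps $\alpha:F\to C_n\oplus E$ and $\beta:C_n\oplus E\to F$ with
\begin{equation}\label{stable}
\beta\alpha=1_F,\qquad\alpha\beta=(1-e)\oplus1_E.
\end{equation}
If $K$ has bounded valence, we take them from Theorem \ref{free}, so that they are tame. Otherwise let $F=\bigoplus_{k\ge0}C_n$ and $E=\bigoplus_{k\ge1}C_n$. Regard the first summand of $C_n\oplus E$ as having index $0$, and put
$$\alpha(x)_k=ex_{k-1}+(1-e)x_k,\qquad \beta(y)_k=(1-e)y_k+ey_{k+1}\qquad(k\ge0),$$
where $x_{-1}=0$. Then \eqref{stable} follows from $e^2=e$.

Let $Y'$ be the $(n-1)$-skeleton of $K$, with a copy of the sphere $\partial\Delta^n$ wedged on for each basis element of $E$ at its location. The group of $(n-1)$-cycles of $Y'$ is $Z_{n-1}\oplus E$. Define the controlled map
$$d=(\partial\oplus1_E)\,\alpha:F\to Z_{n-1}\oplus E.$$

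For a basis element $a$ of $F$, the cycle $da$ is an integral combination of boundaries of $n$-simplices of $K$ and of the new spheres, all within bounded distance of $a$. Join these spheres by paths. Since $n-1\ge1$, we obtain a simplicial map from a triangulated $(n-1)$-sphere to $Y'$ which represents $da$ and stays within bounded distance of $a$. Attach an $n$-cell along this map for each $a$, and call the result $Y$. It has dimension at most $n$ and is quasi-isometric to $K$.

In the tame case $Y'$ has bounded valence, and the pairs consisting of $da$ and a ball of fixed radius around $a$ fall into finitely many isomorphism types. Choosing one attaching map for each type, we get spheres with boundedly many simplices. As $F$ is tame, $Y$ has bounded valence. This gives (1).

We check that $Y$ is uniformly acyclic. For a vertex $v$ of $K$, take the $(n-1)$-skeleton of the ball $B(v,t)$ of $K$, add the spheres wedged on at its vertices, and then add all the $n$-cells attached within this union. Call the result $Y(v,t)$. These subcomplexes have diameter bounded in terms of $t$, and each $r$-ball of $Y$ lies in one of them with $t$ depending only on $r$. So it suffices to consider them.

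In degrees at most $n-2$ the homology of $Y(v,t)$ is that of $B(v,t)$, and the hypothesis on $K$ applies.

Let $(z,y)\in Z_{n-1}\oplus E$ be an $(n-1)$-cycle in $Y(v,t)$. Then $z=\partial c$ for a chain $c$ in $B(v,t')$, where $t'$ depends only on $t$. By \eqref{stable} and $\partial e=0$,
$$d\beta(c,y)=(\partial(1-e)c,\,y)=(z,y).$$
As $\beta$ is controlled, $(z,y)$ bounds in $Y(v,t'')$, where $t''$ depends only on $t$.

Finally, suppose $dx=0$. Then $\alpha x=(c,0)$ with $c\in Z_n$. By \eqref{stable} we have $\alpha x=\alpha\beta\alpha x=((1-e)c,0)=0$, so $x=0$. Thus $Y$ has no non-zero $n$-cycles, and it is uniformly acyclic.

For (2), suppose that $n\ge3$ and $K$ is uniformly simply connected. The complex $Y$ contains the $2$-skeleton of $K$, and every loop in $Y(v,t)$ can be pushed into $B(v,t)$. So $Y$ is uniformly simply connected. By Lemma \ref{hurewicz} and induction, $Y$ is uniformly $k$-connected for every $k$. Since $\dim Y\le n$, we can contract a ball inside a uniformly larger one, skeleton by skeleton.
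\end{proof}

\noindent
{\bf Remark}: Apart from (1), the proof uses a single covering of $X$, at the scale $L$ of Lemma \ref{projection}. For (1) it uses in addition only that $\asdim X$ is finite.

\medskip
In degree $n$ the theorem assumes nothing about the size of fillings. In lower degrees such an assumption is needed, even if all the homology vanishes.

\begin{example}\label{fingers}
There is a contractible $2$-complex of bounded valence and asymptotic dimension two which is not quasi-isometric to any uniformly acyclic complex.
\end{example}

For each pair of positive integers $k,l$, take the boundary of the box $[0,k]^2\times[0,l]$ and remove the interior of its bottom face. Attach these discs, each by one corner, to distinct integer points of a ray, and triangulate the unit squares. The resulting complex $X$ is contractible. It is the union of five subspaces, each a ray with flat rectangles attached at points, so $\asdim X=2$.

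If $X$ were quasi-isometric to a uniformly acyclic complex, then for some fixed $r$ each loop $\partial[0,k]^2\times\{\lfloor l/2\rfloor\}$ would bound in the Rips complex of scale $r$ of a neighborhood whose radius depends only on $k$. Take $k$ much larger than $r$, and then $l$ so large that this neighborhood misses both ends of the box. Projection to $\partial[0,k]^2$ shows that the loop does not bound there.

\vspace{3mm}
\noindent
{\it Proof of Corollary \ref{two}}.
Let $K$ and $e$ be as in the proof of Theorem \ref{main}. The $2$-skeleton of $K$ is uniformly simply connected. By Lemma \ref{hurewicz}, for each $2$-simplex $\sigma$ the cycle $e\sigma$ is represented by a $2$-sphere in the $2$-skeleton, within bounded distance of $\sigma$. Attach a $3$-cell to the $2$-skeleton along each of these spheres, obtaining a complex $X'$ quasi-isometric to $X$. If $K$ has bounded valence then $e$ is tame, so finitely many types of attaching map suffice and $X'$ has bounded valence.

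The group of cellular $3$-chains of $X'$ is a copy of $C_2$, with boundary map $e$. Since $ez=z$ for every $2$-cycle $z$, the complex $X'$ is uniformly $2$-acyclic. It is also uniformly simply connected. The group $H_3(X')=\ker e$ is generated by the cycles $(1-e)\sigma$, which have bounded diameter. Now apply Theorem \ref{main} to $X'$ with $n=3$.
\qed

\vspace{3mm}
\noindent
{\it Proof of Corollary \ref{groups}}.
The group $G$ acts freely and cocompactly on an $(n-1)$-connected complex $X$ of dimension at most $n$. This complex has bounded valence. By cocompactness it is uniformly $(n-1)$-acyclic, and uniformly simply connected if $n\ge2$. Type $FP_{n+1}$ over $R$ implies that $H_n(X;R)$ is a finitely generated $RG$-module, so it is uniformly generated. Theorem \ref{main} gives the required complex.

By the theorem and Corollary \ref{two}, in every case $G$ is quasi-isometric to some uniformly contractible complex $Y$. Let $P_r(G)$ be the Rips complex of scale $r$. The quasi-isometry extends, skeleton by skeleton, to a map $P_r(G)\to Y$ under which simplices have bounded images. A quasi-inverse gives a simplicial map $Y\to P_{r'}(G)$ for large $r'$. The composition moves points a bounded distance, so after enlarging $r'$ it is homotopic to the inclusion along straight lines. Hence each $P_r(G)$ is null-homotopic in some $P_{r'}(G)$. By Brown's criterion \cite{Br}, $G$ is of type $F_\infty$.
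\qed

\vspace{3mm}
\noindent
{\it Proof of Corollary \ref{ends}}.
Let $G$ act freely and cocompactly on an $n$-connected complex $K$, and let $(C^*_c,\delta)$ be the complex of finitely supported cochains of $K$. Its cohomology in degrees $i\le n$ is $H^i(G;\Z G)=0$. The cocycles supported in a given ball form a finitely generated group. So, by cocompactness, a cocycle of degree at most $n$ supported in a ball is the coboundary of a cochain supported in a uniformly larger ball.

Suppose $\asdim G\le n$, and let $e$ be as in Lemma \ref{projection}. The image of $e$ is the group of $n$-boundaries. Hence for $\phi\in C^n_c$ the cochain $\phi\circ(1-e)$ is a finitely supported cocycle, equal to $\phi$ when $\phi$ is a cocycle. Working on basis elements, choose a controlled map $h:C^n_c\to C^{n-1}_c$ with $\delta h\phi=\phi\circ(1-e)$. Then $\delta h\delta=\delta$ on $C^{n-1}_c$, so $1-h\delta$ takes values in cocycles.

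Continuing downwards, we get controlled maps $h:C^i_c\to C^{i-1}_c$ with $\delta h=1-h\delta$ for $0\le i<n$. In degree zero this says that $h\delta=1$. Let $\phi$ be the indicator function of the vertices of $B(v,t)$. For large $t$ the support of $\delta\phi$ is far from $v$, so $(h\delta\phi)(v)=0$. But $\phi(v)=1$, a contradiction.
\qed

\end{document}
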